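# Higher criticism under arbitrary dependence and heavy tails via martingale approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** For dependent $t$-statistics, the null law of higher criticism has been obtained under mixing conditions and after discarding a polynomial range of significance levels, which costs power. The levels are discarded because small errors in the individual $p$-values add up. We remove this bias by writing each exceedance indicator as a stochastic integral and evaluating the integral along the sample. After a variance adjustment, the resulting statistic has the classical Gumbel limit under arbitrary dependence among the coordinates. We require only a $(2+\delta)$-th moment condition on linear forms, and $\log p$ may grow as a small power of $n$. Under weak correlation the adjustment is asymptotically inactive, and the power function is that of higher criticism applied to independent, exactly normal scores. Both results follow from a total variation approximation of the whole process, which also yields a test with the exact Neyman–Pearson power for moderately sparse signals.

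## 1. Introduction

Many scientific questions come down to deciding whether any of a large number of features carries a signal. When the signals are few and individually weak, evidence has to be pooled across features. Higher criticism (Donoho and Jin, 2004) does this by counting the small $p$-values at every significance level. For independent normal scores it attains the detection boundary of Ingster (1997). Donoho and Jin (2015) survey its uses.

Suppose that we observe i.i.d. vectors $Y_1,\dots,Y_n\in\mathbb R^p$ with mean $\mu$ and wish to test $H_0:\mu=0$. Given coordinatewise $p$-values $p_j$ and a set $I$ of levels, put
$$
\mathrm{HC}=\sup_{\alpha\in I}\frac{\sum_{j=1}^p(1\{p_j\le\alpha\}-\alpha)}{\{p\alpha(1-\alpha)\}^{1/2}}. \tag{1}
$$
For independent uniform $p$-values and $I=[1/p,1/2]$, Jaeschke (1979) proved that
$$
\mathbb P\Big(\mathrm{HC}\le\frac{2\log\log p+\frac12\log\log\log p+x}{(2\log\log p)^{1/2}}\Big)\to\exp\Big(-\frac{e^{-x}}{2\pi^{1/2}}\Big). \tag{2}
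$$

Real $p$-values are neither independent nor exactly uniform. Hall and Jin (2008) showed that strong dependence changes the behavior of (1). Hall and Jin (2010) and Barnett, Mukherjee and Lin (2017) adapted the statistic to a known or estimable correlation matrix, and Yang and Xue (2026) studied other combinations of dependent $p$-values.

Non-uniformity causes a separate difficulty. A relative error $\varepsilon$ in the $p$-values shifts (1) at level $\alpha$ by about $\varepsilon(p\alpha)^{1/2}$. Normal, Student and bootstrap calibrations leave errors that are polynomial in $n$ (Fan, Hall and Yao, 2007), so the larger levels become unusable once $p$ is a large power of $n$. The usual remedy is to discard them. Delaigle, Hall and Jin (2011) keep only $\alpha\le n(\log p)/p$, and Zhong, Chen and Xu (2013) truncate the range at both ends.

The closest result is due to Qiu (2025). He considers stationary $\beta$-mixing $t$-statistics with $2+\delta$ moments, autocorrelations bounded by $\rho_0<1$, and $p=n^\omega$. He obtains a Gumbel limit on $I=[(\log p)^c/p,\,p^{-d}]$ for $d>(1-\delta/\omega)\vee\rho_0^2$. By his power analysis, this truncation misses Ingster's boundary when there are $p^{1-\beta}$ signals with $\beta<1/2+d/4$.

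This leaves open whether one can have a known null law and the power of ideal higher criticism together, knowing neither the marginal laws nor the dependence. We show that one can.

Our starting point is that, for a Brownian motion $W$, the centered indicator $1\{|W_1|\ge t\}-\mathbb P(|W_1|\ge t)$ is an explicit stochastic integral. We replace $W$ by the partial sums of the $j$-th coordinate. The indicator would then have an unknown mean, but the integral still has mean exactly zero under $H_0$. Summing over $j$ gives a martingale in the sample index, whatever the dependence among coordinates. The resulting statistic $\mathrm{HC}^\dagger$ searches the levels from $p^{-1+o(1)}$ to $p^{-o(1)}$ and has the following properties.

1. It obeys (2) with no condition on the correlation matrix, and with no mixing or stationarity (Theorem 3).
2. Under weak correlation, its power differs by $o(1)$ from that of (1) computed from independent normal scores with known variances. This includes alternatives on the detection boundary (Theorem 4).
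3. The underlying process also gives a test whose limiting power equals the Neyman–Pearson bound of the Gaussian model (Theorem 5).

Several ingredients have precedents. Chen and Qin (2010) center a sum of squares exactly by deleting its diagonal terms, which corresponds to the identity $W_1^2-1=\int2W\,dW$. Projecting new observations on directions learned from earlier ones is used by Luedtke and van der Laan (2018), Kim and Ramdas (2024), and Liu, Yu, Zhong and Li (2024). Completing a martingale to a prescribed variance is a standard device (Bolthausen, 1982). Our contribution is a choice of directions that reproduces the whole count process without loss, together with a proof that uses only pairs of coordinates.

The results concern a modification of (1), and Appendix A shows that the usual $t$-based statistic does fail on our range. The construction depends on the order of the observations. Its logarithmic exponents are chosen for the proofs and are not practical recommendations.

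Section 2 constructs the process and states the Gaussian approximation theorems. Section 3 gives the consequences for testing, which are proved in Section 4. Sections 5 and 6 prove the approximation theorems, and Section 7 proves the lemmas. Appendix A discusses the detection boundary.

## 2. Gaussian approximation theorems

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and Frobenius norms, and $d_{\rm TV}$ for the total variation distance between laws. The standard normal density, distribution function and tail are $\phi$, $\Phi$ and $\bar\Phi$. Put $L=\log p$. All limits are taken as $p\to\infty$. The sample size and the law of $Y_1$ may depend on $p$ arbitrarily, so the conclusions are uniform over the stated classes.

Let $Y_1$ have covariance matrix $\Sigma$, variances $\sigma_j^2>0$ and correlation matrix $R=(\rho_{jj'})$. Our standing assumption is as follows.

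**(M)** There are constants $\delta\in(0,1]$ and $\kappa<\infty$ such that
$$
\|u^\top(Y_1-\mu)\|_{2+\delta}^2\le\kappa^2\Big(u^\top\Sigma u+\sum_ju_j^2\sigma_j^2\Big)\qquad\text{for all }u\in\mathbb R^p.
$$
Moreover $n\ge L^{c_*/\delta}$, where $c_*$ is a sufficiently large absolute constant.

**Remark 1.** The moment condition does not restrict $\Sigma$. By Rosenthal's inequality it holds when $Y_1-\mu$ is any linear image of independent standardized variables with bounded $(2+\delta)$-th moments. It holds for multivariate $t$ laws with a fixed number of degrees of freedom above $2+\delta$. It also holds when the standardized coordinates are strongly mixing at a stretched exponential rate and have bounded moments of some order above $2+\delta$ (Doukhan, 1994, Section 1.4.1).

Fix a sequence $\ell$ with $\log\ell/\log L\to\infty$ and $\log\ell/L\to0$, for example $\ell=\exp\{(\log L)^2\}$. We use the levels
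$$
\alpha_a=\ell^{-1}e^{-(a-1)/L},\qquad a=1,\dots,m,
$$
where $m\le L^2$ is the last index with $\alpha_m\ge\ell/p$. Define
$$
2\bar\Phi(t_a)=\alpha_a,\qquad \varsigma_a^2=\alpha_a(1-\alpha_a),\qquad g_a(y)=\bar\Phi(t_a-y)+\bar\Phi(t_a+y).
$$
Note that $t_1\to\infty$ and $t_m\le(2L)^{1/2}$.

Let $\theta_j=n^{1/2}\mu_j/\sigma_j$. The *ideal model* consists of independent scores $T_j^\circ\sim N(\theta_j,1)$ with two-sided $p$-values. In that model the standardized counts in (1) have means and null covariances
$$
\Delta_a=\frac{\sum_j\{g_a(\theta_j)-\alpha_a\}}{p^{1/2}\varsigma_a},\qquad
\Gamma_{ab}=\frac{\alpha_a\wedge\alpha_b-\alpha_a\alpha_b}{\varsigma_a\varsigma_b}=e^{-|y_a-y_b|/2}, \tag{3}
$$
where $y_a=\log\{\alpha_a/(1-\alpha_a)\}$. We have $1/L\le y_a-y_{a+1}\le2/L$. Put $\Delta^*=\max_a\Delta_a$.

For $0\le s<1$ and $v=(1-s)^{1/2}$, let
$$
h_a(s,x)=\frac1v\Big\{\phi\Big(\frac{t_a-x}v\Big)-\phi\Big(\frac{t_a+x}v\Big)\Big\}.
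$$
This is the $x$-derivative of $\mathbb P(|W_1|\ge t_a\mid W_s=x)$. Itô's formula therefore gives
$$
1\{|W_1|\ge t_a\}-\alpha_a=\int_0^1h_a(s,W_s)\,dW_s. \tag{4}
$$
We build a sample version of (4) in four stages.

*Blocks.* Put $n_1=\lfloor nL^{-14}\rfloor$, $\tau=n_1/n$, $K=\lfloor(1-L^{-9})/\tau\rfloor$, $s_k=k\tau$ and $\eta=1-s_K$. Then $K\le2L^{14}$ and $L^{-9}\le\eta\le2L^{-9}$. The first $Kn_1$ observations form blocks $I_1,\dots,I_K$ of size $n_1$. The others form a pilot sample.

*Scales.* Split the pilot sample into $2\lceil5L\rceil+1$ equal groups, discarding any remainder. Let $\hat\sigma_j^2$ be the median of the group sample variances of coordinate $j$. Put $\tilde Y_{ij}=Y_{ij}/\hat\sigma_j$, read as zero if $\hat\sigma_j=0$.

*Integral.* Let $\psi$ clip each coordinate to $[-L^{-6},L^{-6}]$. Define $S_0=0$ and
$$
X_k=n^{-1/2}\sum_{i\in I_k}\tilde Y_i,\qquad S_k=S_{k-1}+\psi(X_k),\qquad
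(H_k)_{aj}=\frac{h_a(s_{k-1},S_{k-1,j})}{p^{1/2}\varsigma_a}.
$$
The sample version of the standardized counts is
$$
\mathbb M=\sum_{k=1}^K\xi_k\in\mathbb R^m,\qquad \xi_k=H_kX_k. \tag{5}
$$
Clipping enters only the integrand. Hence, given the pilot sample, $\mathbb M$ has mean exactly zero under $H_0$.

*Variance adjustment.* Define the known matrices
$$
(\Omega_k)_{ab}=\frac{\tau\,\mathbb E\{h_a(s_{k-1},W_{s_{k-1}})h_b(s_{k-1},W_{s_{k-1}})\}}{\varsigma_a\varsigma_b},\qquad A_k=\Omega_k+L^{-18}I_m.
$$
Let $\hat C_k$ be $\tau$ times the sample covariance matrix of $\{H_k\tilde Y_i:i\in I_k\}$, and put
$$
\hat\nu_k^2=\max\big\{1,\ \|A_k^{-1/2}\hat C_kA_k^{-1/2}\|,\ \tau L^{-3}\|H_k\|_F^2\big\}. \tag{6}
$$
With auxiliary independent $N(0,I_m)$ vectors $\zeta_0,\dots,\zeta_K$, set
$$
\mathbb W=L^{-9}\zeta_0+\sum_{k=1}^K\big\{\xi_k/\hat\nu_k+(A_k-\hat C_k/\hat\nu_k^2)^{1/2}\zeta_k\big\}. \tag{7}
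$$
In words, each increment is shrunk if its variance exceeds the nominal one, and is then completed to the nominal variance.

**Theorem 1.** *Under (M) and $H_0$, $d_{\rm TV}(\mathbb W,N(0,\Gamma))\to0$.*

The power results use two further conditions. The first describes rare and weak alternatives and includes the null. The second describes weak correlation.

**(A)** For a constant $C_0$, each $\theta_j$ is either zero or satisfies $1\le|\theta_j|\le C_0L^{1/2}$.

**(W)** For a constant $\rho_0<1$, $\max_{j\ne j'}|\rho_{jj'}|\le\rho_0$. Moreover $\varrho:=\max_j\sum_{j'}|\rho_{jj'}|=\ell^{o(1)}$.

Any polylogarithmic $\varrho$ is allowed in (W). Let $J=\{j:\theta_j\ne0\}$. Since $t_1\to\infty$, (A) implies $g_a(\theta_j)\ge2\alpha_a$ for $j\in J$ and large $p$. Therefore
$$
\sum_{j\in J}g_a(\theta_j)\le2p^{1/2}\varsigma_a\Delta_a\le2p\alpha_a\Delta^*\ell^{-1/2}. \tag{8}
$$

**Theorem 2.** *Assume (M) and (A).*

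*(i) If (W) holds and $\Delta^*\le L$, then*
$$
d_{\rm TV}(\mathbb W,N(\Delta,\Gamma))\to0\qquad\text{and}\qquad\max_a|\mathbb W_a-\mathbb M_a|=o_{\mathbb P}(L^{-1}).
$$

*(ii) If (W) holds and $\Delta^*\ge L^{1/2}$, then $\mathbb P(\max_a\mathbb W_a>L^{1/4})\to1$. The same is true without (W) if $\Delta^*\ge L^{c^*}\|R\|^3$, where $c^*$ is an absolute constant.*

**Remark 2.** Pure noise would satisfy Theorem 1, so the two theorems should be read together. The same statistic is pivotal for every dependence structure and keeps the entire ideal drift $\Delta$ under (W). In the setting of Theorem 2(i), the shrinkage and the randomization have no asymptotic effect.

### 2.1. Proof sketch of Theorems 1 and 2

Given the earlier blocks, $\xi_k$ is a sum of i.i.d. vectors of dimension $m\le L^2$. A central limit theorem in that dimension applies, however large $p$ is. The adjustment makes the limiting covariance deterministic, which gives Theorem 1.

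For Theorem 2 we show that the conditional means and covariances of the $\xi_k$ are close to their ideal values. These quantities need only a small *relative* error, whereas the centering in (1) needs an error below $(p\alpha)^{-1/2}$. A small relative error follows from a Gaussian comparison for two coordinates at a time. This is why mixing plays no role.

## 3. Higher criticism asymptotics

Define $\mathrm{HC}^\dagger=\max_{a\le m}\mathbb W_a$.

**Theorem 3.** *Under (M) and $H_0$, the limit (2) holds for $\mathrm{HC}^\dagger$. If (W) also holds, then (2) holds for the non-randomized statistic $\max_a\mathbb M_a$ as well.*

The first assertion covers singular correlation matrices, strong factors, long memory and duplicated coordinates. The limit carries no truncation factor $1-d$, and $p$ may be exponential in a small power of $n$.

### 3.1. The power function

Let $\mathrm{HC}^\circ$ be the statistic (1) in the ideal model, with $I=[\alpha_m,\alpha_1]$.

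**Theorem 4.** *Under (M), (A) and (W),*
$$
\sup_{z\le L^{1/4}}\big|\mathbb P(\mathrm{HC}^\dagger>z)-\mathbb P(\mathrm{HC}^\circ>z)\big|\to0.
$$

The critical values from (2) are of order $(\log L)^{1/2}$, so the two tests have the same limiting power. Unknown variances, skewness, heavy tails and weak correlation therefore cost nothing asymptotically.

### 3.2. Extension to the likelihood ratio test

Since Theorems 1 and 2(i) hold in total variation, they apply to every function of $\mathbb W$. We use this to attain the optimal power on the moderately sparse part of the detection boundary.

Fix $r\in(0,1/4)$, $u>0$ and $\gamma\in(0,1)$. Put $\vartheta=(2rL)^{1/2}$ and $w=u/(p\cosh\vartheta^2)^{1/2}$. Consider the alternative in which the $\theta_j$ are drawn independently, equal to $\pm\vartheta$ with probability $w/2$ each and to zero otherwise. For independent normal noise with known variances, the most powerful level-$\gamma$ test has limiting power $\Phi(u-z_\gamma)$, where $\bar\Phi(z_\gamma)=\gamma$ (Ingster, 1997). Let $\bar\Delta_a=p^{1/2}w\{g_a(\vartheta)-\alpha_a\}/\varsigma_a$.

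**Theorem 5.** *Consider the test that rejects when*
$$
\bar\Delta^\top\Gamma^{-1}\mathbb W>z_\gamma(\bar\Delta^\top\Gamma^{-1}\bar\Delta)^{1/2}.
$$
*Under (M) its size tends to $\gamma$. Under (M) and (W) its power against the above alternative tends to $\Phi(u-z_\gamma)$.*

## 4. Proofs of Theorems 3–5

### Step 1: The null law

Let $U(y)=e^{-y/2}W_{e^y}$. This is a stationary Gaussian process with covariance $e^{-|y-y'|/2}$, and $(U(y_a))_a\sim N(0,\Gamma)$ by (3). The reflection principle and a union bound over the grid give
$$
\max_{a<m}\ \sup_{y_{a+1}\le y\le y_a}|U(y)-U(y_a)|=O_{\mathbb P}\big((\log L/L)^{1/2}\big). \tag{9}
$$
By Theorem 12.3.5 of Leadbetter, Lindgren and Rootzén (1983), $\sup_{[0,T]}U$ obeys (2) with $T$ in place of $\log p$. Here $T=y_1-y_m\sim L$. Thus $\max_aU(y_a)$ obeys (2), and Theorem 3 follows from Theorems 1 and 2(i).

### Step 2: The power function

Passing to subsequences, we may assume that one of the following two cases holds for all $p$.

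Suppose first that $\Delta^*>L^{1/2}$. At a maximizing level, the ideal standardized count has mean $\Delta^*$ and variance at most $2+\Delta^*$. Hence $\mathbb P(\mathrm{HC}^\circ>L^{1/4})\to1$. The same holds for $\mathrm{HC}^\dagger$ by Theorem 2(ii).

Now suppose that $\Delta^*\le L^{1/2}$. Write the ideal count as $N_0+N_1-N_2$. Here $N_0$ counts the $p$-values of all the centered scores $T_j^\circ-\theta_j$, $N_1$ counts those of $T_j^\circ$ for $j\in J$, and $N_2$ counts those of $T_j^\circ-\theta_j$ for $j\in J$.

By Komlós, Major and Tusnády (1975), $N_0(\alpha)-p\alpha$ is uniformly within $O_{\mathbb P}(L)$ of $p^{1/2}$ times a Brownian bridge. The standardized bridge is the process $U$ on the logit scale.

By (8) and Chebyshev's inequality,
$$
\max_{i=1,2}\max_a\frac{|N_i(\alpha_a)-\mathbb EN_i(\alpha_a)|}{p^{1/2}\varsigma_a}=O_{\mathbb P}\big((m\Delta^*\ell^{-1/2})^{1/2}\big)=o_{\mathbb P}(L^{-1}).
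$$
Both counts are monotone in $\alpha$. Their means are concave in $\alpha$, because a two-sided normal $p$-value has a nonincreasing density. So the means change by a factor of at most $e^{1/L}$ between adjacent levels. By (8), the standardized version of $N_1-N_2$ therefore equals $\Delta_a+O_{\mathbb P}(L^{-1/2})$, uniformly over $a$ and $\alpha\in[\alpha_{a+1},\alpha_a]$. With (9), this yields
$$
\mathrm{HC}^\circ=\max_a\{U(y_a)+\Delta_a\}+O_{\mathbb P}(L^{-1/3}).
$$
By Nazarov's inequality (Chernozhukov, Chetverikov and Kato, 2017, Lemma A.1), the maximum on the right falls in any given interval of length $x$ with probability at most $Cx(\log m)^{1/2}$. Theorem 4 now follows from Theorem 2(i).

### Step 3: The likelihood ratio test

Let $\Lambda(z)=e^{-\vartheta^2/2}\cosh(\vartheta z)$ and $Z\sim N(0,1)$, so that $\mathbb E\Lambda^2(Z)=\cosh\vartheta^2$. Let $\mathcal C$ be the partition of the values of $|Z|$ by $t_1,\dots,t_m$. Pearson's chi-square identity gives
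$$
\bar\Delta^\top\Gamma^{-1}\bar\Delta=pw^2\big[\mathbb E\{\mathbb E(\Lambda(Z)\mid\mathcal C)^2\}-1\big].
$$
The probability measure $\Lambda^2\,d\Phi/\cosh\vartheta^2$ is a mixture of $N(\pm2\vartheta,1)$ and $N(0,1)$, with vanishing weight on $N(0,1)$. It therefore concentrates on $\{||z|-2\vartheta|\le L^{1/4}\}$.

On this set $t_1<|z|<t_m$, because $0<4r<1$. Since $\phi(t)/\bar\Phi(t)\ge t$, the cells there have length $O(L^{-3/2})$, and $\log\Lambda$ varies by $O(L^{-1})$ on each. Together with Jensen's inequality for the upper bound, this shows that $\bar\Delta^\top\Gamma^{-1}\bar\Delta\to u^2$.

Given $\theta$, we have $\Delta=\{|J|/(pw)\}\bar\Delta$, and $|J|/(pw)\to1$ in probability. Also $\Delta^*\le(\Delta^\top\Gamma^{-1}\Delta)^{1/2}$, because $\Gamma_{aa}=1$. Theorem 5 follows from Theorem 1 and from Theorem 2(i) applied conditionally on $\theta$. ∎

## 5. Proof of Theorem 1

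From now on $p$ is large, and $C$ denotes constants depending only on the constants in the assumptions. We write $\mathcal L$ for a factor bounded by $L^c$ with $c$ absolute. It may change from line to line. Put
$$
\varepsilon_n=n^{-\delta/(4+2\delta)}+p^{-1}.
$$
Only finitely many factors $\mathcal L$ occur, and their exponents do not depend on $c_*$. We choose $c_*$ so that $\mathcal L\varepsilon_n^{1/2}\le L^{-100}$ for all of them.

"With high probability" means with probability tending to one. By Markov's inequality, bounds in mean for at most $\mathcal L$ variables hold simultaneously with high probability, at the cost of another factor $\mathcal L$. We use this repeatedly for the indices $k,a,b$.

**Lemma 1.** *Let $V_1,\dots,V_N$ be i.i.d. centered vectors in $\mathbb R^q$, $N\ge2$, with covariance matrix $Q$ and $\||V_1|\|_{2+\delta}\le M$. Let $\hat Q$ be their sample covariance matrix. Then, in the Wasserstein distance $\mathcal W_1$,*
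$$
\mathcal W_1\Big(N^{-1/2}\sum_iV_i,\ N(0,Q)\Big)\le Cq^{1/2}MN^{-\delta/(4+2\delta)},\qquad
\mathbb E\|\hat Q-Q\|\le Cq^2M^2N^{-\delta/(2+\delta)}.
$$

**Lemma 2.** *We have $\|\Gamma^{-1}\|\le CL$. The matrix $\Gamma-\sum_k\Omega_k$ is positive semidefinite, and its entries are $O(L^{-4})$ uniformly.*

In particular $\operatorname{tr}\Omega_k\le m$ and $\|A_k\|+\|A_k^{-1}\|\le\mathcal L$. Steps 1 and 2 below are valid for every $\mu$.

### Step 1: Estimating the scales

By (M) and Lemma 1, each group variance has expected relative error at most $\mathcal L\varepsilon_n$. The error exceeds ten times this bound with probability at most $1/10$. By Hoeffding's inequality, this happens in half of the groups or more with probability at most $p^{-3}$. Hence
$$
\max_j|\hat\sigma_j/\sigma_j-1|\le\mathcal L\varepsilon_n \tag{10}
$$
with probability at least $1-p^{-2}$. In the rest of the proofs we condition on a pilot sample satisfying (10).

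### Step 2: Approximating each block

Let $d_k$ and $C_k$ be the conditional mean and covariance matrix of $\xi_k$ given the earlier blocks. With $D=\operatorname{diag}(\sigma_j/\hat\sigma_j)$,
$$
d_k=\tau H_kD\theta,\qquad C_k=\tau H_kDRDH_k^\top. \tag{11}
$$
Define $\nu_k$ by (6) with $C_k$ in place of $\hat C_k$. It depends only on the earlier blocks.

Conditionally on those blocks, the vectors
$$
V_i=\tau^{1/2}H_k(\tilde Y_i-\mathbb E\tilde Y_i)/\nu_k,\qquad i\in I_k,
$$
are i.i.d. and centered, with covariance matrix $C_k/\nu_k^2$. Their sum divided by $n_1^{1/2}$ is $(\xi_k-d_k)/\nu_k$. By (M) and (10), each coordinate of $V_i$ has squared $(2+\delta)$-norm at most
$$
\kappa^2\big(\|C_k\|+4\tau\|H_k\|_F^2\big)/\nu_k^2\le\mathcal L.
$$

We apply Lemma 1 conditionally and select optimal couplings measurably (Villani, 2009, Corollary 5.22). On an enlarged space, this gives vectors $\gamma_k$ that are $N(0,C_k/\nu_k^2)$ given all variables of the earlier stages and satisfy
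$$
\mathbb E\big|(\xi_k-d_k)/\nu_k-\gamma_k\big|+\mathbb E\big(\|\hat C_k-C_k\|/\nu_k^2\big)\le\mathcal L\varepsilon_n. \tag{12}
$$
The construction does not use $\zeta_0,\dots,\zeta_K$. Therefore
$$
G_k=\gamma_k+(A_k-C_k/\nu_k^2)^{1/2}\zeta_k
$$
is conditionally $N(0,A_k)$. As $A_k$ is deterministic, the $G_k$ are independent $N(0,A_k)$ vectors.

By (12), with high probability and for all $k$,
$$
\frac{\|\hat C_k-C_k\|}{\nu_k^2}+\Big|\frac{\hat\nu_k^2}{\nu_k^2}-1\Big|+\Big\|\frac{\hat C_k}{\hat\nu_k^2}-\frac{C_k}{\nu_k^2}\Big\|\le\mathcal L\varepsilon_n, \tag{13}
$$
and $|\gamma_k|+|\zeta_k|\le\mathcal L$. For positive semidefinite matrices, $\|P^{1/2}-Q^{1/2}\|\le\|P-Q\|^{1/2}$. Substituting into (7), we obtain
$$
\mathbb W=L^{-9}\zeta_0+\sum_kG_k+\sum_kd_k/\hat\nu_k+\mathcal R, \tag{14}
$$
where $|\mathcal R|\le\mathcal L\varepsilon_n^{1/2}$ with high probability. The last three terms are jointly independent of $\zeta_0$.

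### Step 3: Conclusion

If $(V,V')$ is independent of $\zeta_0$, then
$$
d_{\rm TV}(V+L^{-9}\zeta_0,\ V'+L^{-9}\zeta_0)\le\mathbb E\min\{1,L^9|V-V'|\}. \tag{15}
$$
Under $H_0$ all $d_k$ vanish. Thus (14) and (15) give $d_{\rm TV}(\mathbb W,N(0,\Gamma'))\to0$, where $\Gamma'=\sum_k\Omega_k+(K+1)L^{-18}I_m$.

By Lemma 2, $\|\Gamma'-\Gamma\|_F\le CmL^{-4}\le CL^{-2}$. Pinsker's inequality then gives
$$
d_{\rm TV}(N(0,\Gamma'),N(0,\Gamma))\le C\|\Gamma^{-1/2}(\Gamma'-\Gamma)\Gamma^{-1/2}\|_F\le CL^{-1}. \tag{16}
$$
This proves the theorem. ∎

## 6. Proof of Theorem 2

Let $(Z_k)$ be a random walk in $\mathbb R^p$ started at zero, with i.i.d. $N(\tau\theta,\tau R)$ increments. Write $\pi_{aj}=g_a(\theta_j)$. For $s\le1-\eta$ define the majorant
$$
\bar h_a(s,x)=\frac1v\Big\{\phi\Big(\frac{t_a-x}v\Big)+\phi\Big(\frac{t_a+x}v\Big)\Big\}+p^{-2}.
$$
Since $v^{-1}\le L^{9/2}$ and $|z|\phi(z)\le3L^{1/2}\{\phi(z)+p^{-4}\}$ for all $z$,
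$$
|h_a|\le\bar h_a\le\mathcal L,\qquad|\partial_xh_a|+|\partial_x\bar h_a|\le CL^5\bar h_a. \tag{17}
$$
Gaussian convolution gives
$$
\begin{aligned}
\mathbb Eh_a(s_k,Z_{kj})&=g_a'(\theta_js_k),\\
\mathbb E\bar h_a(s_k,Z_{kj})&=\phi(t_a-\theta_js_k)+\phi(t_a+\theta_js_k)+p^{-2}\le CL^{1/2}\pi_{aj}.
\end{aligned}\tag{18}
$$
The inequality uses $\phi(z)\le C(1+|z|)\bar\Phi(z)$ and the fact that $g_a(y)$ increases in $|y|$. By (17) and (18),
$$
\mathbb E\bar h_a^q(s_k,Z_{kj})\le\mathcal L\pi_{aj},\qquad1\le q\le2. \tag{19}
$$

The next lemma is the two-coordinate comparison. Its error is relative to the size of the test function.

**Lemma 3.** *Let $F$ and $\Psi>0$ be bounded $C^1$ functions on $\mathbb R^2$ with $|\nabla\Psi|\le L^6\Psi$ and $|\nabla F|\le\Psi$. For all $k\le K$ and all $j,j'$, possibly equal,*
$$
|\mathbb EF(S_{kj},S_{kj'})-\mathbb EF(Z_{kj},Z_{kj'})|\le\mathcal L\varepsilon_n\mathbb E\Psi(Z_{kj},Z_{kj'}),
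$$
*and $\mathbb E\Psi(S_{kj},S_{kj'})\le2\mathbb E\Psi(Z_{kj},Z_{kj'})$.*

**Lemma 4.** *Fix $k$, and let $\Psi$ be $\bar h_a(s_k,\cdot)$ or $\bar h_a(s_k,\cdot)\bar h_b(s_k,\cdot)$. For $j$ in some index set, let $F_j$ be $C^1$ functions with $|F_j|+|F_j'|\le\mathcal L\Psi$. Put $N=\sum_j\mathbb E\Psi(Z_{kj})$. Then*
$$
\mathbb E\Big|\sum_jF_j(S_{kj})-\sum_j\mathbb EF_j(Z_{kj})\Big|\le\mathcal L\big\{\varepsilon_n^{1/2}N+(\|R\|N)^{1/2}\big\}.
$$

### Step 1: Determining the drift

Put
$$
\bar d_{ka}=\frac{\tau}{p^{1/2}\varsigma_a}\sum_{j\in J}\theta_jg_a'(\theta_js_{k-1})\ge0.
$$
Between $0$ and $\theta_j$ we have $|g_a'|\le CL^{1/2}\pi_{aj}$ and $|g_a''|\le CL\pi_{aj}$. Thus the Riemann sum $\tau\sum_k\theta_jg_a'(\theta_js_{k-1})$ differs from $\pi_{aj}-\alpha_a$ by at most $C(\tau L^2+\eta L)\pi_{aj}$. By (8),
$$
\sum_k\bar d_{ka}=\{1+O(L^{-8})\}\Delta_a. \tag{20}
$$

For $k=1$, both $d_k$ and $\bar d_k$ vanish. For $k\ge2$, $j\in J$ and $s=s_{k-1}$,
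$$
\theta_jg_a'(\theta_js)=|\theta_j|\tanh(t_a|\theta_j|s)\{\phi(t_a-\theta_js)+\phi(t_a+\theta_js)\},
$$
and the hyperbolic tangent is at least $\tau/2$. By (18), the quantity $N=\sum_{j\in J}\mathbb E\bar h_a(s_{k-1},Z_{k-1,j})$ therefore satisfies
$$
x:=\frac{N}{p^{1/2}\varsigma_a}\le\mathcal L\bar d_{ka}+\ell^{-1/2}.
$$
Now (10), (11), Lemma 4 and $p\varsigma_a^2\ge\ell/2$ give
$$
\mathbb E|d_{ka}-\bar d_{ka}|\le\mathcal L\big\{\varepsilon_n^{1/2}x+(\|R\|\ell^{-1/2}x)^{1/2}\big\}.
$$
We apply Markov's inequality, and then $2(yz)^{1/2}\le L^{-c}y+L^cz$ with a large absolute $c$. With high probability, for all $k$ and $a$,
$$
|d_{ka}-\bar d_{ka}|\le L^{-20}\bar d_{ka}+\mathcal L\|R\|\ell^{-1/2}. \tag{21}
$$

### Step 2: Determining the covariance under (W)

Assume (W) and $\Delta^*\le\ell^{1/4}$. Note that $\|R\|\le\varrho$. All functions in this step are evaluated at time $s_{k-1}$, and we omit the time index. By (11),
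$$
(C_k)_{ab}=\frac{\tau}{p\varsigma_a\varsigma_b}\sum_{j,j'}\rho_{jj'}D_{jj}D_{j'j'}h_a(S_j)h_b(S_{j'}).
$$

Consider first the terms with $j=j'$, and apply Lemma 4 with $\Psi=\bar h_a\bar h_b$. By (8), (19) and the Cauchy–Schwarz inequality, $N\le\mathcal Lp(\alpha_a\alpha_b)^{1/2}$.

When $S$ is replaced by $Z$ and $D$ by the identity, each $j\notin J$ contributes exactly $(\Omega_k)_{ab}/p$ to the mean. The indices in $J$ change the total by at most
$$
\frac{\mathcal L\sum_{j\in J}(\pi_{aj}\pi_{bj})^{1/2}}{p(\alpha_a\alpha_b)^{1/2}}\le\mathcal L\ell^{-1/4}.
$$
So the diagonal part differs from $(\Omega_k)_{ab}$ in mean absolute value by at most
$$
\mathcal L\big\{\varepsilon_n^{1/2}+(\varrho/\ell)^{1/2}+\ell^{-1/4}\big\}.
$$
The same bound holds for $\tau\|H_k\|_F^2-\operatorname{tr}\Omega_k$.

For $j\ne j'$ we use Gaussian hypercontractivity (Nelson, 1973) in the following form. If $(Z,Z')$ is jointly normal with correlation at most $\rho_0$ in absolute value, then $\mathbb E|f(Z)f'(Z')|\le\|f(Z)\|_q\|f'(Z')\|_q$ for any functions $f,f'$, where $q=1+\rho_0$. With Lemma 3 and (19), this gives
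$$
\mathbb E\bar h_a(S_j)\bar h_b(S_{j'})\le\mathcal L(\pi_{aj}\pi_{bj'})^{1/q}.
$$
By (8),
$$
\sum_j\pi_{aj}^{2/q}\le p\alpha_a\big(\ell^{-(2/q-1)}+2\ell^{-1/4}\big).
$$
The matrix $(|\rho_{jj'}|)$ has operator norm at most $\varrho$. Hence the off-diagonal part has mean absolute value at most $\mathcal L\varrho(\ell^{-(2/q-1)}+\ell^{-1/4})$.

Since $q<2$ and $\varrho=\ell^{o(1)}$, every term above that involves $\ell$ is smaller than any power of $1/L$. Consequently, with high probability, $\|C_k-\Omega_k\|\le L^{-18}/2$ and $\tau\|H_k\|_F^2\le m+1$ for all $k$. On this event $\nu_k=1$. Using (13), we conclude that with high probability
$$
\hat\nu_k=1\qquad\text{and}\qquad0\preceq A_k-\hat C_k\preceq2L^{-18}I_m\qquad\text{for all }k. \tag{22}
$$

### Step 3: Proving part (i)

By (20)–(22) and $\Delta^*\le L$,
$$
\Big|\sum_kd_k/\hat\nu_k-\sum_k\bar d_k\Big|=O_{\mathbb P}(L^{-18}).
$$
Thus (14)–(16) give $d_{\rm TV}(\mathbb W,N(\sum_k\bar d_k,\Gamma))\to0$. By (20) and Lemma 2,
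$$
\Big|\Gamma^{-1/2}\Big(\sum_k\bar d_k-\Delta\Big)\Big|\le CL^{1/2}m^{1/2}L^{-8}\Delta^*\to0.
$$
This proves the first assertion.

On the event (22), $\mathbb W-\mathbb M$ is centered Gaussian given the data, with covariance matrix at most $(2K+1)L^{-18}I_m\preceq5L^{-4}I_m$. Its maximum norm is therefore $O_{\mathbb P}(L^{-2}(\log L)^{1/2})$, which proves the second assertion.

### Step 4: Proving part (ii)

Let $a$ be a level with $\Delta_a=\Delta^*$. We first argue without (W). Lemma 3, (8) and (19) give $\mathbb E\|H_k\|_F^2\le\mathcal L(1+\Delta^*)$, and (11) gives $\|C_k\|\le4\|R\|\tau\|H_k\|_F^2$. By (13), with high probability,
$$
1\le\hat\nu_k^2\le\mathcal L\|R\|(1+\Delta^*)\qquad\text{for all }k.
$$
Since $\bar d_{ka}\ge0$, it follows from (14), (20) and (21) that, for $\Delta^*\ge1$ and with high probability,
$$
\mathbb W_a\ge\frac{(\Delta^*)^{1/2}}{\mathcal L\|R\|^{1/2}}-\mathcal L\|R\|.
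$$
The right side exceeds $L$ if $\Delta^*\ge L^{c^*}\|R\|^3$ with $c^*$ large enough.

Under (W), this covers the case $\Delta^*>\ell^{1/4}$. If instead $L^{1/2}\le\Delta^*\le\ell^{1/4}$, then (14) and (20)–(22) give $\mathbb W_a\ge\Delta^*/2-O_{\mathbb P}(1)$. ∎

## 7. Proofs of Lemmas 1–4

### 7.1. Proof of Lemma 1

Let $f$ be 1-Lipschitz, and put $f_r(x)=\mathbb Ef(x+r\zeta)$ with $\zeta\sim N(0,I_q)$. Then $|f-f_r|\le rq^{1/2}$. The second and third derivatives of $f_r$ in any unit direction are bounded by $C/r$ and $C/r^2$. Hence the second-order Taylor remainder of $f_r$ at an increment $x$ is at most
$$
C\min\{|x|^2/r,\ |x|^3/r^2\}\le C|x|^{2+\delta}r^{-1-\delta}.
$$
An $N(0,Q)$ vector has $(2+\delta)$-norm at most $C(\operatorname{tr}Q)^{1/2}\le CM$. Replacing the summands by Gaussian ones, one at a time, bounds the difference of the expectations of $f$ by
$$
2rq^{1/2}+CM^{2+\delta}N^{-\delta/2}r^{-1-\delta}.
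$$
Taking $r=MN^{-\delta/(4+2\delta)}$ and using Kantorovich duality proves the first bound.

For the second, we use the inequality of von Bahr and Esseen (1965): $\mathbb E|\sum x_i|^s\le2\sum\mathbb E|x_i|^s$ for independent centered $x_i$ and $1\le s\le2$. Apply it with $s=1+\delta/2$ to each entry of $N^{-1}\sum_i(V_iV_i^\top-Q)$, and sum over the entries. Centering at the sample mean adds $O(M^2/N)$. ∎

### 7.2. Proof of Lemma 2

Put $r_a=e^{-(y_a-y_{a+1})/2}\le e^{-1/(2L)}$. The Markov property of the process $U$ gives
$$
x^\top\Gamma^{-1}x=x_1^2+\sum_{a<m}\frac{(x_{a+1}-r_ax_a)^2}{1-r_a^2}\le CL|x|^2.
$$

Next let $\omega_{ab}(s)=\mathbb E\{h_a(s,W_s)h_b(s,W_s)\}/(\varsigma_a\varsigma_b)$. By (4), $\Gamma=\int_0^1\omega(s)\,ds$, while $\Omega_k=\tau\omega(s_{k-1})$. The vector $(h_a(s,W_s))_a$ is a martingale on $[0,1)$, so $\omega(s)$ is nondecreasing in the semidefinite order. Therefore
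$$
0\preceq\Gamma-\sum_k\Omega_k\preceq\tau\omega(1-\eta)+\int_{1-\eta}^1\omega(s)\,ds.
$$
We have $|h_a|\le(1-s)^{-1/2}$ and $\mathbb E|h_a(s,W_s)|\le2\phi(t_a)\le CL^{1/2}\alpha_a$. Thus $\omega_{aa}(s)\le CL^{1/2}(1-s)^{-1/2}$.

The diagonal entries of $\Gamma-\sum_k\Omega_k$ are consequently at most $CL^{1/2}(\tau\eta^{-1/2}+\eta^{1/2})=O(L^{-4})$. By semidefiniteness, the same bound holds for all entries. ∎

### 7.3. Proof of Lemma 3

Let $X=(X_{kj},X_{kj'})$, and let $V$ be the corresponding pair of increments of $Z$. By Lemma 1, (10) and (A), they can be coupled so that $\mathbb E|X-V|\le\mathcal L\varepsilon_n$.

The assumption on $\Psi$ implies $|\log\Psi(x+y)-\log\Psi(x)|\le L^6|y|$. Both $\psi(X)$ and $\psi(V)$ lie in $[-L^{-6},L^{-6}]^2$, so for every $x$,
$$
\mathbb E|F(x+\psi(X))-F(x+\psi(V))|\le C\Psi(x)\,\mathbb E|X-V|.
$$
The coordinates of $V$ have means at most $L^{-13}$ in absolute value and standard deviations at most $L^{-7}$. Hence $\mathbb P(V\ne\psi(V))\le4e^{-L^2/3}$, and by the Cauchy–Schwarz inequality,
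$$
\mathbb E|F(x+\psi(V))-F(x+V)|\le\Psi(x)\,\mathbb E\big[|V|e^{L^6|V|}1\{V\ne\psi(V)\}\big]\le p^{-1}\Psi(x).
$$
Also $\mathbb E\Psi(x+V)\ge\Psi(x)\mathbb Ee^{-L^6|V|}\ge\Psi(x)/2$. Together these give
$$
|\mathbb EF(x+\psi(X))-\mathbb EF(x+V)|\le\mathcal L\varepsilon_n\mathbb E\Psi(x+V). \tag{23}
$$
Taking $F=L^{-6}\Psi$ in (23) yields
$$
\mathbb E\Psi(x+\psi(X))\le(1+\mathcal L\varepsilon_n)\mathbb E\Psi(x+V). \tag{24}
$$

Now replace the independent increments of $S$ by those of $Z$, one at a time, with $x$ equal to the sum of the other increments. By (24), the expectation of $\Psi$ at every intermediate sum is at most $(1+\mathcal L\varepsilon_n)^K\le2$ times its expectation at the Gaussian walk. This is the second assertion. Summing (23) over the at most $K$ replacements gives the first. ∎

### 7.4. Proof of Lemma 4

For square integrable functions $f_j$,
$$
\operatorname{Var}\Big(\sum_jf_j(Z_{kj})\Big)\le\|R\|\sum_j\mathbb Ef_j^2(Z_{kj}). \tag{25}
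$$
To see this, expand each $f_j$ in Hermite polynomials. The terms of degree $q\ge1$ contribute a quadratic form in the Hadamard power $R^{\circ q}$, and $\|R^{\circ q}\|\le\|R\|$ by Schur's inequality.

Since $\Psi\le\mathcal L$, (25) gives
$$
\operatorname{Var}\Big(\sum_jF_j(Z_{kj})\Big)\le\mathcal L\|R\|N,\qquad
\mathbb E\Big(\sum_j\Psi(Z_{kj})\Big)^2\le N^2+\mathcal L\|R\|N.
$$
Let $c=\sum_j\mathbb EF_j(Z_{kj})$, so that $|c|\le\mathcal LN$, and expand $\mathbb E(\sum_jF_j(S_{kj})-c)^2$. By (17), Lemma 3 applies to $F_j(x)F_{j'}(y)$ with majorant $\mathcal L\Psi(x)\Psi(y)$, and to $F_j(x)$ with majorant $\mathcal L\Psi(x)$. Therefore
$$
\mathbb E\Big(\sum_jF_j(S_{kj})-c\Big)^2\le\mathcal L\|R\|N+\mathcal L\varepsilon_n(N^2+\|R\|N).
$$
Taking square roots proves the lemma. ∎

## Appendix A. The detection boundary and the uncorrected statistic

Suppose that $\lceil p^{1-\beta}\rceil$ coordinates have $|\theta_j|=(2rL)^{1/2}$ and the rest are null, where $1/2<\beta<1$. Put $q=\min(4r,1)$. Our grid contains a level $\alpha_a=p^{-q+o(1)}$, and at this level $\Delta_a=p^{\chi+o(1)}$ with
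$$
\chi=\frac{1+q}2-\beta-(q^{1/2}-r^{1/2})_+^2.
$$
The exponent $\chi$ is positive exactly when $r$ exceeds Ingster's boundary
$$
\rho^*(\beta)=\begin{cases}\beta-1/2,&1/2<\beta\le3/4,\\ \{1-(1-\beta)^{1/2}\}^2,&3/4<\beta<1.\end{cases}
$$
By Theorem 2(ii), the test based on $\mathrm{HC}^\dagger$ has power tending to one throughout this region whenever (M) holds and $\|R\|=p^{o(1)}$. This does not require the individual correlations to be bounded away from one.

Finally, the usual statistic fails on our range even for independent $N(0,1)$ entries. Let $T_j$ be the $t$-statistics and $p_j=2\bar\Phi(|T_j|)$. Then $\mathbb P(p_j\le\alpha_1)=\mathbb Ef(V)$, where $f(v)=2\bar\Phi(t_1v^{1/2})$ and $V\sim\chi^2_{n-1}/(n-1)$. The function $f$ is convex, and $f''\ge c\alpha_1$ on $(0,1]$ for an absolute $c>0$. Hence
$$
\mathbb P(p_j\le\alpha_1)-\alpha_1\ge\tfrac12c\alpha_1\mathbb E(1-V)_+^2\ge c'\alpha_1/n.
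$$
If $p=n^\omega$ with $\omega>2$, Chebyshev's inequality shows that (1) at level $\alpha_1$ exceeds a positive power of $p$ with probability tending to one. The test calibrated by (2) then has size tending to one.
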